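\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\WFA}{\mathrm{WF}_{\mathrm a}}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\CN}{C_{\mathrm N}^\infty}
\newcommand{\QE}{Q^{\mathrm E}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cF}{\mathcal F}
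\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\bt}{\mathbf t}
\newcommand{\vac}{\Omega_{\mathrm{vac}}}

\begin{document}

\title[The Reeh--Schlieder property at the conformal boundary]{Analytic states and the Reeh--Schlieder property at the conformal boundary of time-dependent anti-de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum Field Theory on curved spacetimes, asymptotically anti-de Sitter spacetimes, Reeh--Schlieder property, Hadamard states, Wick rotation}
\subjclass[2020]{81T20, 81T35, 35A18, 35B60, 35L20}

\begin{abstract}
We study the Klein--Gordon field on asymptotically anti-de Sitter spacetimes which are analytic in time and smooth in space. No symmetry is assumed. We construct a pure Hadamard state which is cyclic for the boundary operators localized in any non-empty open subset of the conformal boundary. On analytic spacetimes it satisfies the analytic microlocal spectrum condition, in the bulk and on the boundary. The main tool is a propagation theorem, valid up to conformal infinity, for solutions which extend holomorphically to positive imaginary times.
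\end{abstract}

\maketitle

\section{Introduction \& summary}

\subsection{The holographic Reeh--Schlieder property}
A state of a quantum field has the \emph{Reeh--Schlieder property} if the operators localized in an arbitrarily small region generate from it a dense set of vectors. On asymptotically anti-de Sitter (aAdS) spacetimes the AdS/CFT correspondence suggests more: an arbitrarily small piece of the \emph{conformal boundary} should be enough. Cyclicity of this kind is what makes modular theory available for the algebras of boundary subregions, which are studied for instance in \cite{LL}.

Morrison \cite{Mo} proved this property for the Klein--Gordon field on exact AdS space. For general aAdS spacetimes, Dybalski and Wrochna \cite{DW} showed that it follows from two inputs, namely unique continuation from the boundary and a state with the Reeh--Schlieder property in the bulk. To our knowledge, no such state has been constructed on general time-dependent backgrounds, even analytic ones.

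Without a boundary, the Reeh--Schlieder property follows from the \emph{analytic Hadamard condition} of Strohmaier, Verch and Wollenberg \cite{SVW}, and G\'erard and Wrochna \cite{GW} constructed states satisfying it on analytic globally hyperbolic spacetimes. An aAdS spacetime is not globally hyperbolic, and singularities return from infinity in finite time. The existence proofs for Hadamard states on non-stationary spacetimes with a conformal boundary \cite{Wr1,DM} or an ordinary timelike boundary \cite{CS} deform the metric to a static one. This destroys analyticity.

Here we solve the problem for all aAdS spacetimes that are analytic in time. We write the physical metric as $\hat g=x^{-2}g$, where $(M,g)$ is an $n$-dimensional spacetime with timelike boundary $\p M=\{x=0\}$ and interior $M^\circ$. We consider
\begin{equation}\label{KG}
\big(-\Box_{\hat g}+\Delta(\Delta-n+1)\big)\phi=0,\qquad \phi\sim x^{\Delta}\mathcal O\ \text{ as }x\to0,
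\end{equation}
and call $\mathcal O$ the \emph{boundary field}. Precise definitions are in Sect.~\ref{s2}.

\begin{theorem}\label{main}
Let $(M,g,x)$ be an aAdS spacetime of dimension $n\geq2$ which is analytic in time. Let $\Delta>\frac{n-3}2$, $\Delta\neq\frac{n-2}2$. Then \eqref{KG} has a pure quasi-free state, with GNS vector $\vac$, such that:
\begin{enumerate}
\item the state is Hadamard in $M^\circ$, and $\mathcal O$ exists as an operator-valued distribution on $\p M$;
\item $\vac$ is cyclic for the polynomials in $\mathcal O$ localized in any non-empty open subset of $\p M$, and for the polynomials in $\phi$ localized in any non-empty open subset of $M^\circ$.
\end{enumerate}
Every analytic aAdS spacetime is analytic in time, and in that case the state can be chosen so that in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item it is analytic Hadamard in $M^\circ$, and the analytic wave front set of $\mathcal O(\cdot)\vac$ lies in the closed future cone of $T^*\p M$.
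\end{enumerate}
\end{theorem}

The range of $\Delta$ includes the standard boundary condition for all masses at or above the Breitenlohner--Freedman bound. It also includes the alternative boundary condition, apart from one value discussed in Remark \ref{rem}. The Cauchy surfaces need not be compact, $\p M$ may be disconnected, and horizons are allowed. Thus excitations behind a horizon can be approximated by acting on $\vac$ in a small patch of one boundary component.

\subsection{Outline of proof}
We first factor out $x^\Delta$, which turns \eqref{KG} into a Neumann problem with a weight $x^\kappa$. We say that a solution is of \emph{positive frequency} at a point if near that point it is the trace at $s=0$ of a solution which is holomorphic in $t+\ii s$ for small $s>0$ and lies in a weighted space $H^1$. This makes sense at points of $\p M$ too.

The central step is Prop.~\ref{cont}. It says that a solution of the Wick rotated equation on a vertical segment $t_0+\ii(0,\delta)$ extends holomorphically to a rectangle \emph{whose width does not depend on $\delta$}. We obtain the extension by solving Dirichlet problems on deformed contours, and we bound it down to the real axis by an energy identity in complex time. The uniform width lets the positive frequency property cross every spacelike hypersurface. It therefore spreads from one Cauchy surface to all of $M$ (Thm.~\ref{prop}), and no analysis of reflected or gliding rays is needed.

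The state is then defined by the Dirichlet-to-Neumann form of the Wick rotated equation on a thin slab over a Cauchy surface. By the above, the solutions in its one-particle space are of positive frequency everywhere. If the boundary value of such a solution vanishes on an open set, the same holds at complex times. There the equation is elliptic, and a Carleman estimate shows that the solution is zero.

\subsection{Discussion and outlook}
Wick rotation in a thin neighborhood of a Cauchy surface, with a Dirichlet condition and coercivity from the Poincar\'e inequality, is due to \cite{GW}. The continuation in time of the resulting two-point functions is studied in \cite{Wr2}. Both papers use analytic propagation of singularities on manifolds without boundary. Preparing AdS states by Euclidean caps is standard in physics \cite{SvR}, and elliptic unique continuation was used for the Reeh--Schlieder property of stationary spacetimes in \cite{St}.

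Thm.~\ref{prop} is an analytic counterpart of the $C^\infty$ propagation of positive energy in \cite{CS}, and is related to the continuation theorems of Bony and Schapira \cite{BS}. Its proof combines the ellipticity of complex time contours, emphasized in \cite{KS}, with the parameter trick of Masuda and Angenent (see \cite{An}) and with energy estimates in the complex domain in the spirit of \cite{Ga}. For real conformally compact metrics, unique continuation from infinity is due to Mazzeo \cite{Ma}. We prove the version for complex coefficients that we need.

The same proof gives analytic Hadamard states on spacetimes with an ordinary timelike boundary (Remark \ref{rem}), a case left open in \cite{GW}. We make no claim about metrics that are merely smooth in time, and we do not treat mixed boundary conditions at conformal infinity.

\subsection{Plan of the paper}
Sect.~\ref{s2} describes the setting. Sect.~\ref{s3} contains the continuation and propagation results. The state is constructed in Sect.~\ref{s4}, and Thm.~\ref{main} is proved in Sect.~\ref{s5}. Three auxiliary results are proved in the appendix.

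\subsection{Notation}
Smooth functions on $M$ are smooth up to $\p M$, and compact supports may meet $\p M$. The signature is $(-,+,\dots,+)$. Scalar products $\langle\cdot,\cdot\rangle$ are antilinear in the first argument. The dot product and the forms denoted by $Q$ or $N$ are \emph{bilinear}.

\section{Klein--Gordon fields on aAdS spacetimes}\label{s2}

\subsection{Geometric setup}
Let $(M,g)$ be a connected, time-oriented smooth Lorentzian manifold of dimension $n=1+d$ with timelike boundary. We assume that it is globally hyperbolic as a manifold with boundary, i.e.\ causal with compact causal diamonds. By \cite{AFS}, it is strongly causal and isometric to $\R\times\Sigma$ with a metric $-\beta\,d\bt^2+g_{\bt}$. Every inextendible causal curve meets each level set of $\bt$ exactly once, and $J^\pm(L)\cap\{\pm\bt\leq\text{const}\}$ is compact if $L$ is compact. We identify $\Sigma$ with $\{\bt=0\}$.

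Let $x$ be a boundary defining function and $q=g^{-1}(dx,dx)$. We call $(M,g,x)$ an \emph{aAdS spacetime} if $q=1$ on $\p M$.

\begin{definition}
Let $T$ be a smooth future timelike vector field tangent to $\p M$. A tensor field is \emph{$T$-analytic} if, in local coordinates $(t,y)$ with $T=\p_t$, its components extend locally to smooth functions of $(z,y)$ which are holomorphic in $z=t+\ii s$. The spacetime is \emph{analytic in time} if $g$ and $x$ are $T$-analytic for some $T$. It is \emph{analytic} if $M=\{x\geq0\}$ in a real analytic manifold on which $g$ and $x$ are analytic.
\end{definition}

\begin{lemma}\label{anT}
An analytic spacetime has an analytic future timelike vector field tangent to $\p M$.
\end{lemma}

\begin{proof}
Take a smooth one, $T_0$, and write $T_0x=xk_0$. By the theorems of Grauert and Whitney there are analytic $T_1,k_1$ arbitrarily close to $T_0,k_0$ in the strong $C^1$ topology. Set
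\[
T=T_1-(T_1x-xk_1)\frac{q}{q^2+x^2}\grad x .
\]
This field is analytic and close to $T_0$, and $Tx=0$ on $\p M$.
\end{proof}

We fix $T$ from now on, and take it analytic in the analytic case.

\subsection{Reduction to a weighted Neumann problem}
We use a twisting of the kind introduced in \cite{Wa}. Put $\kappa=2\Delta+2-n$, so that $\kappa>-1$ and $\kappa\ne0$. We have $\Box_{\hat g}=x^2\Box_g+(2-n)x\grad x$. Hence the operator in \eqref{KG} maps $x^\Delta$ to $x^{\Delta+1}W$, where
\[
W=\Delta(\Delta-n+1)\frac{1-q}{x}-\Delta\,\Box_gx\in C^\infty(M).
\]
Let $\alpha=W/\kappa$ and $\theta=x^\Delta e^{\alpha x}$. The substitution $\phi=\theta u$, followed by division by $x^2\theta$, turns \eqref{KG} into
\begin{equation}\label{P}
Pu:=-\operatorname{div}_\rho\grad u+Vu=0,\qquad \rho=x^\kappa\rho_0,
\end{equation}
with $\rho_0=e^{2\alpha x}d\mathrm{vol}_g$ and
\[
V=W\frac{1-q}{x}-\kappa\,g^{-1}(dx,d\alpha)-e^{-\alpha x}\Box_ge^{\alpha x}.
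\]
The boundary condition in \eqref{KG} is the natural boundary condition for the form
\[
Q(u,v)=\int_M\big(g^{-1}(du,dv)+Vuv\big)\rho,
\]
and the boundary field corresponds to $u|_{\p M}$. In the sequel we only use the following facts:
\begin{equation}\label{H}
\kappa>-1,\qquad \rho_0>0,\qquad g,\ x,\ \rho_0,\ V\text{ are real, smooth and $T$-analytic}.
\end{equation}

\begin{remark}\label{rem}
The value $\kappa=0$ is allowed in \eqref{H}. So Thm.~\ref{main} also holds for $\Delta=\frac{n-2}2$ if $W=0$ on $\p M$, with $\alpha=0$. Operators $-\Box_g+V_0$ on a spacetime with an ordinary timelike boundary are covered as well. The Neumann condition corresponds to $\kappa=0$. The Dirichlet condition corresponds to $\kappa=2$, through $\phi=xe^{\alpha x}u$ with $2\alpha q=-\Box_gx$ on $\p M$.
\end{remark}

\subsection{Adapted charts}
A chart $(t,y)$ centered at $p\in M$ is \emph{adapted} if $T=\p_t$, $dt$ is timelike, and $M=\{y_1\geq0\}$ in case $p\in\p M$. Every spacelike hypersurface through $p$ equals $\{t=0\}$ in some adapted chart.

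If $p\in M^\circ$ we set $B_r=\{|y|<r\}$ and $d\mu=dy$. If $p\in\p M$ we set $B_r=\{|y|<r,\ y_1\geq0\}$ and $d\mu=y_1^\kappa dy$. Writing $\rho=m\,dt\,d\mu$ and $\nabla=\p_y$, we have
\[
Q(u,v)=\int\big(-a\,u_tv_t+b\cdot(u_t\nabla v+v_t\nabla u)+c\nabla u\cdot\nabla v+e\,uv\big)\,dt\,d\mu .
\]
The coefficients are real and $T$-analytic. We have $a>0$ because $dt$ is timelike. The symmetric matrix $c$ is positive because covectors annihilating $T$ are spacelike.

All Sobolev spaces are taken with respect to $d\mu$ in the variable $y$. Since $\kappa>-1$, smooth functions are dense in $H^1$. We write $H^1_0$ for the closure of $\Cc$; this imposes no condition on the face $y_1=0$. The identity $\operatorname{div}(y_1^\kappa y)=(d+\kappa)y_1^\kappa$ gives
\begin{equation}\label{poinc}
\|\varphi\|_{L^2}\leq Cr\|\nabla\varphi\|_{L^2},\qquad\varphi\in H_0^1(B_r).
\end{equation}

Let $\CN$ be the space of smooth $v$ with $g^{-1}(dx,dv)=0$ on $\p M$. Then $P$ maps $\CN$ to $C^\infty$. Put $\pi_v=av_t-b\cdot\nabla v$. If $v\in\CN$ and $Pv=f$, then
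\begin{equation}\label{weak}
\int\big((\p_t\pi_v)\varphi+(bv_t+c\nabla v)\cdot\nabla\varphi+ev\varphi\big)d\mu=\int mf\varphi\,d\mu,\qquad\varphi\in H_0^1(B_r).
\end{equation}

The next three results are proved in the appendix. They use no analyticity.

\begin{lemma}\label{reg}
Let $a,b,c,e,m,f$ be smooth complex functions on $I\times B_r$, with $c$ symmetric and $\Re c\geq c_0>0$. Let $v\in C^\infty(I;H^1(B_r))$ satisfy \eqref{weak}. Then $v$ is smooth on $I\times B_r$, and in a boundary chart $(bv_t+c\nabla v)_1=0$ on $y_1=0$. If $f=0$, then for $r'<r$ and every $k$ there are $C,l$ such that
\[
\|v(t)\|_{C^k(B_{r'})}\leq C\sum_{j\leq l}\|\p_t^jv(t)\|_{H^1(B_r)},
\]
uniformly for coefficients in a bounded subset of $C^\infty$. In a boundary chart, if $f=0$ and $v=0$ on $y_1=0$, then $v$ vanishes there to infinite order.
\end{lemma}

\begin{lemma}\label{sweep}
Let $Z,S\subset M$ be closed. Suppose that for no $p\in Z\setminus S$ is there a smooth function $\tau$, with $d\tau(p)$ timelike and $T\tau(p)>0$, such that $\tau|_Z$ has a local minimum at $p$. Then every point of $Z$ is the starting point of a past directed causal curve in $Z$ which either reaches $S$ or is past inextendible.
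\end{lemma}

\begin{proposition}\label{green}
For $f\in\Cc(M)$ there are unique $G_\pm f\in\CN(M)$ such that $PG_\pm f=f$ and $\pm\bt$ is bounded below on $\supp G_\pm f$. Moreover $\supp G_\pm f\subset J^\pm(\supp f)$.
\end{proposition}

Versions of Prop.~\ref{green} are well known, see \cite{Va,Wa}.

\subsection{Quasi-free states}\label{states}
Let $G=G_+-G_-$. By uniqueness, $GPv=0$ for $v\in\CN\cap\Cc$. The symplectic form is
\[
\sigma(v,v')=\int_\Sigma(v\,\pi_{v'}-\pi_v\,v')\,d\mu .
\]
A \emph{one-particle structure} is a $\C$-linear map $K$ from $\Cc(M)$ to a Hilbert space $\fh$, which vanishes on $P(\CN\cap\Cc)$ and satisfies
\begin{equation}\label{ccr}
2\Im\langle Kf,Kf'\rangle=\sigma(Gf,Gf')\qquad\text{for real }f,f'.
\end{equation}
The operators $\Phi(f)=a^*(Kf)+a(K\bar f)$ on the Fock space over $\fh$ then satisfy the field equation and the canonical commutation relations. The physical field is $\phi=\theta\Phi$, and the Fock vacuum $\vac$ defines a quasi-free state. This state is pure if $K\Cc(M;\R)$ is dense in $\fh$ \cite{KW}. Moreover $\vac$ is cyclic for the fields, or the Weyl operators, of any real subspace whose complex span is dense in $\fh$.

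We use $\rho$ to regard $K=\Phi(\cdot)\vac$ as an $\fh$-valued generalized function. Let $\mathcal N^+$ be the set of null covectors $\xi$ with $\xi(T)>0$. The \emph{Hadamard condition} and the \emph{analytic Hadamard condition} in $M^\circ$ are, respectively,
\[
\WF(K)\subset\mathcal N^+,\qquad \WFA(K)\subset\mathcal N^+ .
\]
For wave front sets of vector-valued distributions, and for the equivalence with the usual conditions on the two-point function in globally hyperbolic regions, see \cite{SVW}.

\section{Holomorphic solutions and propagation}\label{s3}

In this section we show that the positive frequency property spreads from a Cauchy surface to all of $M$.

\subsection{Holomorphic and Euclidean solutions}
Consider an adapted chart and a small rectangle $R=I+\ii(0,\delta)$. If $U\in H^1(R\times B_r)$ and $\p_sU=\ii\p_tU$, then $U$ is a holomorphic map $R\to H^1(B_r)$, and it has a trace $U|_{s=0}\in L^2(I\times B_r)$. If the trace vanishes on a smaller box $I'\times B'$, then $U=0$ on $R\times B'$.

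We call such a $U$ a \emph{holomorphic solution} if for $z\in R$ and $\varphi\in H_0^1(B_r)$,
\begin{equation}\label{E}
\int\big((\p_z\Pi_U)\varphi+(bU_z+c\nabla U)\cdot\nabla\varphi+eU\varphi\big)d\mu=0,\qquad \Pi_U=aU_z-b\cdot\nabla U,
\end{equation}
with coefficients evaluated at $(z,y)$. Two adapted charts are related by $t'=t+k(y)$, $y'=y'(y)$, and we keep $s$ unchanged. Holomorphic solutions are therefore intrinsically defined on sets $O\times(0,\delta)$ with $O\subset M$. They are determined by their traces, so they can be glued.

\begin{definition}
A \emph{solution} is a linear functional $u$ on $\Cc(M)$ vanishing on $P(\CN\cap\Cc)$. A set $\cF$ of solutions is of \emph{positive frequency at $p$} if there are a neighborhood $O$ of $p$ and $\delta,C>0$ with the following property. For each $u\in\cF$ there is a holomorphic solution $U$ on $O\times(0,\delta)$ such that $\|U\|_{H^1}\leq C$ and $u(f)=\int U|_{s=0}\,f\rho$ for all $f\in\Cc(O)$.
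\end{definition}

The \emph{Wick rotated form} at time $t_0$ is
\[
\QE_{t_0}(U,F)=\int\big(aU_sF_s-\ii b\cdot(U_s\nabla F+F_s\nabla U)+c\nabla U\cdot\nabla F+eUF\big)\,ds\,d\mu,
\]
with coefficients evaluated at $(t_0+\ii s,y)$. Let $D=(0,\delta)\times B_r$. We call $U\in H^1(D)$ a \emph{Euclidean solution at $t_0$} if $\QE_{t_0}(U,F)=0$ for all $F\in H_0^1(D)$. For holomorphic $U$ we have $aU_s-\ii b\cdot\nabla U=\ii\Pi_U$, so this is \eqref{E} on the line $\Re z=t_0$.

\begin{lemma}\label{wr}
Let $U$ be a holomorphic solution on $R\times B_r$, and let $[t_1,t_2]\subset I$. Let $v\in\CN$ be supported in a fixed compact subset of $B_r$ for $t\in[t_1,t_2]$. Set
\[
\sigma_{t,s}(U,v)=\int\big(U(t+\ii s)\pi_v(t)-\Pi_U(t+\ii s)v(t)\big)d\mu .
\]
Then
\[
\lim_{\epsilon\to0}\frac1\epsilon\int_0^\epsilon\big(\sigma_{t_2,s}(U,v)-\sigma_{t_1,s}(U,v)\big)ds=\int_{t_1<t<t_2}U|_{s=0}\,(Pv)\,\rho .
\]
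In particular $U|_{s=0}$ annihilates $Pv$ for $v\in\CN\cap\Cc(I\times B_r)$.
\end{lemma}

\begin{proof}
By \eqref{weak}, $\p_t\int U\pi_v\,d\mu$ is the sum of $\int mU\,Pv\,d\mu$ and
\[
\int\big(aU_zv_t-b\cdot(U_z\nabla v+v_t\nabla U)-c\nabla U\cdot\nabla v-eUv\big)d\mu,
\]
with coefficients at time $t$. By \eqref{E}, $\p_t\int\Pi_Uv\,d\mu$ is the displayed expression with coefficients at $t+\ii s$. The two versions differ by $O(s)(\|U_z\|_{L^2(B_r)}+\|U\|_{H^1(B_r)})$. After integrating in $t$ and averaging in $s$, this error is $O(\epsilon^{1/2})\|U\|_{H^1}$.
\end{proof}

\subsection{Continuation of Euclidean solutions}

\begin{proposition}\label{cont}
Fix an adapted chart. For every sufficiently small $r$ there are $\eta_0,C>0$ such that the following holds whenever $0<\delta\leq\eta\leq\eta_0$ and $|t_0|\leq\eta$. If $U\in H^1((0,\delta)\times B_r)$ is a Euclidean solution at $t_0$, there is a holomorphic solution $\tilde U$ on
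\[
\big((-2\eta,2\eta)+\ii(0,\delta/8)\big)\times B_{r/8}
\]
such that $\tilde U(t_0+\ii s,y)=U(s,y)$ and $\|\tilde U\|_{H^1}\leq C\|U\|_{H^1}$.
\end{proposition}

\begin{proof}
Let $c_0>0$ be a lower bound for $a$ and $c$ at real points near the origin, and let $D=(0,\delta)\times B_r$.

\emph{Step 1: deformed contours.} Fix $0<s_1<\delta/2$. Choose $k\in\Cc((0,\delta);[0,1])$ with $k=1$ on $[s_1,\delta/2]$ and $|sk'(s)|\leq4$. Choose $\chi\in\Cc(B_r;[0,1])$ with $\chi=1$ on $B_{r/2}$ and $|\nabla\chi|\leq4/r$. For $\zeta\in\C$ near $[-1,1]$ put
\[
\ell=3\eta\,k(s)\chi(y),\qquad Z=t_0+\ii s+\zeta\ell,\qquad\gamma=\p_sZ=\ii+\zeta\ell_s .
\]
On the contour $t=Z$ we replace $\p_t$, $\nabla$, $dt$ by $\gamma^{-1}\p_s$, $\nabla-\zeta\gamma^{-1}(\nabla\ell)\p_s$, $\gamma\,ds$. Then $-\ii Q$ becomes
\[
Q_\zeta(U,F)=-\ii\int_D\Big(-\frac{a'}{\gamma}U_sF_s+b'\cdot(U_s\nabla F+F_s\nabla U)+\gamma c\nabla U\cdot\nabla F+\gamma eUF\Big)ds\,d\mu .
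\]
Here the coefficients are evaluated at $(Z,y)$, and
\[
a'=a+2\zeta b\cdot\nabla\ell-\zeta^2c\nabla\ell\cdot\nabla\ell,\qquad b'=b-\zeta c\nabla\ell .
\]
These forms are bounded on $H^1(D)$ and holomorphic in $\zeta$, and $Q_0=\QE_{t_0}$.

Let $\zeta\in[-1,1]$. Then $\Im Z=s$, so $a',b',c,e$ have imaginary parts $O(s)$. Furthermore
\[
\Im\gamma=1,\qquad\Im(-\gamma^{-1})=|\gamma|^{-2},\qquad s|\gamma|\leq13\eta,\qquad|\nabla\ell|\leq12\eta/r .
\]
The real part of the integrand of $Q_\zeta(F,\bar F)$, including the factor $-\ii$, is therefore
\[
(\Re a')|F_s/\gamma|^2+(\Re c)\nabla F\cdot\nabla\bar F+O(s|\gamma|)\big(|F_s/\gamma|^2+|\nabla F|^2\big)+O(1)|F|^2 .
\]
Take first $r$ small and then $\eta_0/r$ small. By \eqref{poinc},
\begin{equation}\label{coer}
\Re Q_\zeta(F,\bar F)\geq\frac{c_0}4\int_D\big(|F_s/\gamma|^2+|\nabla F|^2\big)ds\,d\mu,\qquad F\in H_0^1(D).
\end{equation}
The choice of $r$ and $\eta_0$ does not depend on $\delta$ or $s_1$. For fixed $\delta,s_1$ the function $\gamma$ is bounded. Hence $Q_\zeta$ is coercive on $H_0^1(D)$ for $\zeta$ in a convex complex neighborhood of $[-1,1]$.

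\emph{Step 2: the extension.} By the Lax--Milgram lemma there is a unique $U_\zeta\in U+H_0^1(D)$ such that $Q_\zeta(U_\zeta,\cdot)=0$ on $H_0^1(D)$. It is holomorphic in $\zeta$.

Let $\zeta=\ii\epsilon$ with $\epsilon$ real and small. Then $Q_\zeta$ is the pull-back of $Q_0$ by $(s,y)\mapsto(s+\epsilon\ell,y)$. This is a diffeomorphism of $D$, equal to the identity outside a compact set. By uniqueness, $U_{\ii\epsilon}(s,y)=U(s+\epsilon\ell,y)$. On $D'=(s_1,\delta/2)\times B_{r/2}$ we have $\ell=3\eta$, and so
\[
\ii\p_\zeta U_\zeta=3\eta\,\p_sU_\zeta\quad\text{in }L^2(D').
\]
This holds for small imaginary $\zeta$, hence for all $\zeta$ by analytic continuation. Therefore
\[
\tilde U(t+\ii s,y):=U_{(t-t_0)/(3\eta)}(s,y),\qquad|t-t_0|<3\eta,\quad(s,y)\in D',
\]
is holomorphic in $t+\ii s$ and extends $U$. The equation for $U_\zeta$ on $D'$ is \eqref{E}. The extensions for different $s_1$ agree by the identity theorem. We obtain a holomorphic $H^1(B_{r/2})$-valued function on $\{|t-t_0|<3\eta,\ 0<s<\delta/2\}$ satisfying \eqref{E}. We denote it again by $U$.

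\emph{Step 3: the bound.} Let $w(t,s,y)\geq0$ be Lipschitz, with compact support in $(0,\delta/2)\times B_{r/2}$ for each $t$. We take $\varphi=w\overline{U_z}$ in \eqref{E}. Since $U$ and the coefficients are holomorphic,
\[
(\p_z\Pi_U)\overline{U_z}=\p_z\big(\Pi_U\overline{U_z}\big),\qquad
(bU_z+c\nabla U)\cdot\nabla\overline{U_z}=\p_{\bar z}\big((bU_z+c\nabla U)\cdot\nabla\bar U\big).
\]
For any function $X$ we have $\Re\p_{\bar z}X=\Re\p_z\bar X$ and $2\Re\p_zX=\p_t\Re X+\p_s\Im X$. Taking real parts in \eqref{E} thus gives
\begin{equation}\label{energy}
\int w\,(\p_t\Re\Theta+\p_s\Im\Theta)\,d\mu=-2\Re\int\overline{U_z}\big((bU_z+c\nabla U)\cdot\nabla w+eUw\big)d\mu,
\end{equation}
where
\[
\Theta=a|U_z|^2+\bar c\,\nabla U\cdot\nabla\bar U+\overline{U_z}\,(\bar b-b)\cdot\nabla U .
\]
For small $\eta_0$, the function $E=\Re\Theta+|U|^2$ is comparable to $|U_z|^2+|\nabla U|^2+|U|^2$, and $|\Im\Theta|\leq CsE$. Integrating \eqref{energy} by parts in $s$, we get
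\[
\pm\frac d{dt}\iint wE\,ds\,d\mu\leq\iint\big(\pm w_t+C_1(s|w_s|+|\nabla w|+w)\big)E\,ds\,d\mu,
\]
where $C_1$ depends only on the chart. With $\lambda=C_1|t-t_0|$, take
\[
w=e^{-\lambda}\,\chi_1(|y|+\lambda)\,\chi_2(\log s+\lambda)\,\chi_3(\log s-\lambda).
\]
Here $\chi_1$ decreases from $1$ to $0$ within $(r/4,r/2)$, $\chi_2$ decreases from $1$ to $0$ within $(\log\frac\delta4,\log\frac\delta2)$, and $\chi_3$ increases from $0$ to $1$ within a bounded interval. The right hand side is then non-positive for $\pm(t-t_0)\geq0$. We require $3C_1\eta_0\leq\min(r/8,\log2)$ and let $\chi_3\uparrow1$. This yields
\[
\sup_{|t-t_0|<3\eta}\int_0^{\delta/8}\!\!\int_{B_{r/8}}E\,d\mu\,ds\leq C\|U\|_{H^1(D)}^2 .\qedhere
\]
\end{proof}

\subsection{Propagation of positive frequency}

\begin{theorem}\label{prop}
Assume \eqref{H}. If a set $\cF$ of solutions is of positive frequency at every point of $\Sigma$, then it is of positive frequency at every point of $M$.
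\end{theorem}

\begin{proof}
\emph{Step 1.} Suppose that in an adapted chart centered at $p$, the set $\cF$ is of positive frequency at all points with $t<0$. We claim that it is so at $p$.

Take $r$ small and $\eta\ll r$ as in Prop.~\ref{cont}. We cover the compact set $\{-\eta/2\}\times\overline{B_r}$ by finitely many neighborhoods and glue. This gives $\epsilon,\delta\in(0,\eta/4)$ such that every $u\in\cF$ is, on the slab $\{|t+\eta/2|<\epsilon\}\times B_r$, the trace of a holomorphic solution $U$ defined for $0<s<\delta$. The norms $\|U\|_{H^1}$ are bounded uniformly in $u$.

By Fubini's theorem there is, for each $u$, a time $t_0$ in the slab at which $U(t_0+\ii\,\cdot)$ has uniformly bounded norm in $H^1((0,\delta)\times B_r)$. Prop.~\ref{cont} gives a uniformly bounded extension $\tilde U$. It agrees with $U$ on their common domain, so its trace $\tilde u$ equals $u$ on $\{|t+\eta/2|<\epsilon\}\times B_{r/8}$.

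It remains to see that $\tilde u=u$ near $p$. Let $f$ be supported in a small neighborhood of $p$, and let $v=G_-f$. By strong causality, the part of $\supp v$ in $[-\eta,2\eta)\times B_r$ lies in $\{t\leq\eta,\ |y|\leq C\eta\}$, and we can assume $C\eta<r/8$. Choose $\chi\in\CN$ on this box, with $\chi=0$ for $t\leq-\frac\eta2-\frac\epsilon2$ and $\chi=1$ for $t\geq-\frac\eta2+\frac\epsilon2$. Such a $\chi$ is obtained from a function of $t$ by making it constant along the integral curves of $\grad x$ in a thin collar of $\p M$. Then $\chi v\in\CN\cap\Cc$, so $P(\chi v)$ is annihilated by $u$, and also by $\tilde u$ by Lemma \ref{wr}. The function $f-P(\chi v)$ is supported where $u=\tilde u$. Hence $u(f)=\tilde u(f)$, which proves the claim.

\emph{Step 2.} The set $Z$ of points at which $\cF$ is not of positive frequency is closed. By Step 1 it satisfies the hypothesis of Lemma \ref{sweep} with $S=\emptyset$. If $Z$ had a point with $\bt>0$, it would contain a past inextendible causal curve starting there. This curve would meet $\Sigma$, a contradiction. Prop.~\ref{cont} extends solutions in both time directions, so the same argument applies to $\bt<0$.
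\end{proof}

\section{Wick rotation and construction of the state}\label{s4}

In this section we construct a pure state whose one-particle solutions are of positive frequency.

\subsection{Euclidean solutions on a thin slab}
We use the flow of $T$ from $\Sigma$ as time coordinate $t$. Then $a\,d\mu$, $b\,d\mu$, $c\,d\mu$, $e\,d\mu$ are $t$-dependent tensor densities on $\Sigma$. We write $a^0,c^0$ for the values of $a,c$ at $t=0$, and $\QE$ for $\QE_0$. Let
\[
\Omega=\{(s,y):\ y\in\Sigma,\ 0\leq s<\delta(y)\}.
\]
We choose the continuous function $\delta>0$ so small that the coefficients are defined for $t=\ii s$, $0\leq s\leq\delta(y)$, and satisfy there
\[
\Re a\geq\tfrac78a^0,\qquad\Re c\geq\tfrac78c^0,\qquad(\Im b\cdot\xi)^2\leq\tfrac1{64}a^0\,c^0\xi\cdot\xi,\qquad\delta^2|e|\leq\tfrac18a^0
\]
for all real $\xi$. Let $H^1_{\mathrm c}(\Omega)$ be the space of $H^1$ functions with compact support in $\Omega$; they need not vanish at $s=0$. Let $\cX$ be its completion for the norm
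\[
\|U\|_\cX^2=\int_\Omega\big(a^0|U_s|^2+c^0\nabla U\cdot\nabla\bar U\big)ds\,d\mu .
\]
For each $y$ we have $\int|U|^2ds\leq\delta(y)^2\int|U_s|^2ds$. It follows that $\cX\subset H^1_{\mathrm{loc}}(\Omega)$, that the trace $U\mapsto U|_\Sigma$ is continuous from $\cX$ to $L^2_{\mathrm{loc}}(\Sigma)$, and that
\begin{equation}\label{coer2}
\Re\QE(U,\bar U)\geq\tfrac12\|U\|_\cX^2,\qquad U\in H^1_{\mathrm c}(\Omega).
\end{equation}
If $\Sigma$ is not compact, $\QE$ may be unbounded on $\cX$. However $\QE(\cdot,F)$ is bounded for each $F\in H^1_{\mathrm c}(\Omega)$. We can thus define the closed subspace
\[
\cE=\{U\in\cX:\ \QE(U,F)=0\text{ for all }F\in H^1_{\mathrm c}(\Omega)\text{ with }F|_\Sigma=0\}.
\]
For $h\in\Cc(\Sigma)$, let $F_h\in H^1_{\mathrm c}(\Omega)$ be any function with trace $h$. For $U\in\cE$ and $f\in\Cc(M)$ we set
\begin{equation}\label{uU}
u_U(f)=\int_\Sigma U\,\pi_v\,d\mu-\ii\,\QE(U,F_{v_0}),\qquad v=Gf,\quad v_0=v|_\Sigma .
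\end{equation}
This does not depend on the choice of $F_{v_0}$, and it is continuous in $U$. Since $GP=0$ on $\CN\cap\Cc$, the functional $u_U$ is a solution.

\begin{proposition}\label{pf}
The set $\cF=\{u_U:\ U\in\cE,\ \|U\|_\cX\leq1\}$ is of positive frequency at every point of $M$.
\end{proposition}

\begin{proof}
By Thm.~\ref{prop} it suffices to consider $p\in\Sigma$. Near $p$, Prop.~\ref{cont} with $t_0=0$ extends each $U$ to a holomorphic solution $\tilde U$, with a uniform bound on a fixed domain.

Let $f$ be supported close to $p$, and let $v=Gf$. The sets $\supp G_\pm f\cap\{\pm\bt\leq0\}$ are then close to $p$. We apply Lemma \ref{wr} to $G_+f$ on $[-\eta,0]$ and to $G_-f$ on $[0,\eta]$, and add the results:
\[
\int\tilde U|_{s=0}\,f\rho=\lim_{\epsilon\to0}\frac1\epsilon\int_0^\epsilon\!\!\int\big(U(s)\pi_v(0)-\Pi_{\tilde U}(\ii s)v_0\big)d\mu\,ds .
\]
The first term tends to $\int_\Sigma U\pi_v\,d\mu$. For the second we choose $F_{v_0}=(1-s/\epsilon)_+v_0$, which gives
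\[
\QE(U,F_{v_0})=-\frac\ii\epsilon\int_0^\epsilon\!\!\int\Pi_{\tilde U}(\ii s)v_0\,d\mu\,ds+O(\epsilon^{1/2}).
\]
Hence the limit equals $u_U(f)$.
\end{proof}

\subsection{The Dirichlet-to-Neumann form}

\begin{lemma}\label{DN}
There is a linear map $\Cc(\Sigma)\ni h\mapsto U_h\in\cE$ with $U_h|_\Sigma=h$, such that $N(h,h')=\QE(U_h,F_{h'})$ is symmetric and $\Re N(h,\bar h)\geq\frac12\|U_h\|_\cX^2$.
\end{lemma}

\begin{proof}
Exhaust $\Sigma$ by relatively compact open sets $Y_j$. Let $\cX_j\subset\cX$ be the closure of the functions in $H^1_{\mathrm c}(\Omega)$ supported over $Y_j$. On $\cX_j$ the form $\QE$ is bounded and satisfies \eqref{coer2}. For large $j$ there is thus a unique $U_h^j\in\cX_j$ with trace $h$, such that $\QE(U_h^j,\cdot)$ vanishes on the elements of $\cX_j$ with zero trace.

The form $N_j(h,h')=\QE(U_h^j,F_{h'})=\QE(U_h^j,U_{h'}^j)$ is symmetric, and
\[
\tfrac12\|U_h^j\|_\cX^2\leq\Re\QE\big(U_h^j,\overline{U_h^j}\big)=\Re N_j(h,\bar h)\leq C_h\|U_h^j\|_\cX .
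\]
So $(U_h^j)_j$ is bounded. Let $U_h$ be its weak limit along a fixed free ultrafilter. Then $U_h\in\cE$ is linear in $h$ and has trace $h$, and $N$ is the limit of $N_j$. The inequality follows from the weak lower semicontinuity of the norm.
\end{proof}

Write $N=N_1+\ii N_2$, where $N_1,N_2$ are bilinear, symmetric, and real on real functions. By Lemma \ref{DN}, $\langle h,h'\rangle=N_1(\bar h,h')$ is a scalar product on $\Cc(\Sigma)$. Let $\fh_0$ be the completion. The map $h\mapsto2^{-1/2}U_h$ extends to a contraction from $\fh_0$ to $\cE$. We can therefore define $K_0f\in\fh_0$ by
\begin{equation}\label{K0}
\langle\bar h,K_0f\rangle=2^{-1/2}u_{U_h}(f),\qquad h\in\Cc(\Sigma),
\end{equation}
and $\langle\psi,K_0\,\cdot\,\rangle\in\cF$ whenever $\|\psi\|\leq1$.

\begin{lemma}
$K_0$ is a one-particle structure.
\end{lemma}

\begin{proof}
Only \eqref{ccr} needs proof. Let $f$ be real and $v=Gf$. By \eqref{uU} and \eqref{K0}, $K_0f=2^{-1/2}(p_v-\ii v_0)$, where $p_v\in\fh_0$ is real and
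\[
N_1(h,p_v)=\int_\Sigma h\pi_v\,d\mu+N_2(h,v_0).
\]
For real $f'$ and $v'=Gf'$, the symmetry of $N_2$ gives
\[
2\Im\langle K_0f,K_0f'\rangle=N_1(v_0,p_{v'})-N_1(p_v,v'_0)=\sigma(v,v').\qedhere
\]
\end{proof}

\subsection{Purity}
We apply the purification of Manuceau and Verbeure \cite{MV}, and check that it preserves the positive frequency property.

\begin{proposition}\label{pure}
There is a one-particle structure $K:\Cc(M)\to\fh$ such that $K\Cc(M;\R)$ is dense in $\fh$ and $\langle\psi,K\,\cdot\,\rangle\in\cF$ whenever $\|\psi\|\leq1$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the closure of $K_0\Cc(M;\R)$, with the real scalar product $(\cdot,\cdot)=\Re\langle\cdot,\cdot\rangle$. On $\mathcal S$ we have $\Im\langle\cdot,\cdot\rangle=(\cdot,A\,\cdot)$, where $A$ is an antisymmetric contraction. Let $A=\mathsf j|A|$ be its polar decomposition. We equip $\fh=(\ker A)^\perp$ with the complex structure $-\mathsf j$ and the scalar product $(\cdot,\cdot)+\ii(\cdot,\mathsf j\,\cdot)$. Set $Kf=|A|^{1/2}K_0f$ for real $f$, and extend $K$ by $\C$-linearity.

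The image of the real functions is dense. For real $f,f'$ we have $\Im\langle Kf,Kf'\rangle=\Im\langle K_0f,K_0f'\rangle$ and $\|Kf\|\leq\|K_0f\|$. So $K$ is a one-particle structure, and
\[
\|K(f+\ii f')\|^2=\|Kf\|^2+\|Kf'\|^2-2\Im\langle Kf,Kf'\rangle\leq\|K_0(f+\ii f')\|^2 .
\]
Hence $K=\Gamma K_0$ for a $\C$-linear contraction $\Gamma:\fh_0\to\fh$, and $\langle\psi,K\,\cdot\,\rangle=\langle\Gamma^*\psi,K_0\,\cdot\,\rangle$.
\end{proof}

We denote by $\omega$ the pure quasi-free state defined by $K$. By Prop.~\ref{pf}, $K$ is locally bounded for the norm of $L^2(\rho)$. Real test functions supported in $M^\circ$ therefore already have dense image, and $\omega$ is also pure on the algebra they generate.

\section{Hadamard and Reeh--Schlieder properties}\label{s5}

In this section we prove that $\omega$ has properties (1)--(3) of Thm.~\ref{main}.

\subsection{The boundary field and the Hadamard property}

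\begin{proposition}\label{vec}
In an adapted chart near any point of $M$, $K$ is the boundary value of an $\fh$-valued function $\mathcal K(z,y)$, holomorphic in $z$ for small $s=\Im z>0$ and smooth in $y$, such that
\begin{equation}\label{temp}
\|\p_y^\beta\mathcal K(z,y)\|\leq C_\beta s^{-l_\beta}\quad\text{for all multi-indices }\beta .
\end{equation}
The distribution $K$ has a restriction $K_\p$ to $\p M$. In the coordinates of the chart, the analytic wave front sets of $K|_{M^\circ}$ and $K_\p$ lie in $\{\xi(T)\geq0\}$.
\end{proposition}

\begin{proof}
By Props.~\ref{pf} and \ref{pure}, $\langle\psi,K\,\cdot\,\rangle$ is the trace of a holomorphic solution $U_\psi$ on a fixed box. It is unique, hence antilinear in $\psi$, and $\|U_\psi\|_{H^1}\leq C\|\psi\|$. On a smaller rectangle, Cauchy's estimates give
\[
\|\p_z^jU_\psi(z)\|_{H^1(B_r)}\leq C_js^{-1-j}\|\psi\| .
\]
We apply Lemma \ref{reg} to $t\mapsto U_\psi(t+\ii s)$ for each small $s$. It shows that the formula $\langle\psi,\mathcal K(z,y)\rangle=U_\psi(z,y)$ defines a function $\mathcal K$ satisfying \eqref{temp}.

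Holomorphic functions of polynomial growth have distributional boundary values. Thus $K$ is a smooth function of $y$, up to $y_1=0$, with values in $\mathcal D'(I;\fh)$. We define $K_\p$ by setting $y_1=0$. This is the limit as $s\to0$ of the restriction of $\mathcal K$ to $\p M\times\{s\}$, so it does not depend on the chart.

The last statement is the standard property of boundary values. In the FBI integral of $K$ against $\exp(-\ii\lambda X\cdot\xi-\lambda(X-X_0)^2/2)$, with $X=(t,y)$, we shift the $t$-contour slightly upwards near the center of the Gaussian. If $\xi(T)<0$, the integral becomes $O(e^{-c\lambda})$, locally uniformly in $(X_0,\xi)$. The same applies to $K_\p$.
\end{proof}

The boundary field is $\mathcal O(\varphi)=a^*(K_\p\varphi)+a(K_\p\bar\varphi)$, for test densities $\varphi$ on $\p M$. Since $x^{-\Delta}\theta=1$ on $\p M$, it is the limit of $x^{-\Delta}\phi$ as $x\to0$.

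In $M^\circ$ we have $PK=0$, so $\WF(K)$ consists of null covectors. As $\WF\subset\WFA$ in any chart and $T$ is timelike, Prop.~\ref{vec} gives $\WF(K)\subset\mathcal N^+$. This proves part (1) of Thm.~\ref{main}.

\subsection{Unique continuation}
We use H\"ormander's Carleman estimate \cite[Thm.~8.3.1]{Ho}. Let $L$ be a second order elliptic operator with smooth complex coefficients and principal symbol $p$, on a closed ball. Let $\psi$ be smooth and real, with $d\psi\neq0$, and put $p_\lambda=p(X,\xi+\ii\lambda\,d\psi)$. Suppose that $\{\Re p_\lambda,\Im p_\lambda\}>0$ whenever $p_\lambda=0$ and $\lambda>0$. Then
\begin{equation}\label{carl}
\lambda^3\|e^{\lambda\psi}v\|^2+\lambda\|e^{\lambda\psi}\p v\|^2\leq C\|e^{\lambda\psi}Lv\|^2
\end{equation}
for $\lambda\geq\lambda_0$ and test functions $v$ in the ball. The hypothesis is an open condition, and the proof gives constants $C,\lambda_0$ that are uniform under small $C^\infty$ perturbations of $(L,\psi)$.

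\begin{lemma}\label{ucp}
Write $X=(x,X')\in\R^n$. Let $L=\sum A^{jk}(X)\p_j\p_k$, where $A$ is smooth, complex and symmetric, with $\Re A>0$. Let $U$ be smooth near $0$ in $\{x\geq0\}$, vanish to infinite order on $x=0$, and satisfy
\[
|x^2LU|\leq C(|x\,\p U|+|U|).
\]
Then $U=0$ near $0$.
\end{lemma}

\begin{proof}
Consider first $L_0=\sum A^{jk}(0)\p_j\p_k$ and $\psi_0(Y)=-\log(1+Y_1)$ on $|Y|\leq\frac12$. For real $\xi'\neq0$, the polynomial $\zeta_1\mapsto p(\zeta_1,\xi')$ has one root in each open half-plane, as one sees by deforming $\Im A(0)$ to zero. So its roots are simple. For $\xi'=0$ the only root is $\zeta_1=0$. At the zeros of $p_\lambda$ with $\lambda>0$, the bracket is therefore $\lambda\psi_0''|\p p/\p\zeta_1|^2>0$. Hence \eqref{carl} holds for all pairs close to $(L_0,\psi_0)$.

For small $\epsilon,\vartheta>0$, let
\[
\mathcal G=\{0<x<\vartheta(\epsilon^2-|X'|^2)\},\qquad\psi=\log\frac{\vartheta(\epsilon^2-|X'|^2)}x .
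\]
Around $X_0=(x_0,X_0')\in\mathcal G$ we use the variable $Y=(X-X_0)/x_0$. On $|Y|\leq\frac12$, the pair $(x_0^2L,\psi-\psi(X_0))$ is $O(\epsilon+\vartheta)$-close to $(L_0,\psi_0)$ in every $C^k$ norm, uniformly in $X_0$. We apply \eqref{carl} on such balls and sum with a Whitney partition of unity. The commutator terms are absorbed for large $\lambda$. With norms in $L^2(x^{-n}dX)$, we obtain
\[
\lambda^3\|e^{\lambda\psi}v\|^2+\lambda\|e^{\lambda\psi}x\,\p v\|^2\leq C\|e^{\lambda\psi}x^2Lv\|^2,\qquad v\in\Cc(\mathcal G).
\]
Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,\frac12]$ and equal $1$ on $[1,\infty)$. The functions $x\,\p\psi$ and $x^2\p^2\psi$ are bounded on $\mathcal G$, we have $e^{\lambda\psi}\leq x^{-\lambda}$, and $U$ is flat at $x=0$. Cutting off near $x=0$ and passing to the limit, we can therefore take $v=\chi(\psi)U$.

By the differential inequality, the right hand side is absorbed for large $\lambda$, except for terms supported in $\{\psi\leq1\}$. Thus $\|e^{\lambda\psi}v\|\leq Ce^{\lambda}$. Letting $\lambda\to\infty$ gives $U=0$ on $\{\psi>1\}$, which contains all points with $x>0$ close to $0$.
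\end{proof}

The lemma also gives the usual interior statement. If a smooth solution of $LU+(\text{lower order terms})=0$ on a connected open set vanishes on a non-empty open subset, then it is zero. Indeed, one flattens a sphere touching the support from outside and applies the lemma at the point of contact.

\subsection{Proof of the Reeh--Schlieder property}

\begin{proposition}\label{RS}
If $O\subset\p M$ is open and non-empty, then $K_\p\Cc(O)$ is dense in $\fh$. If $O\subset M^\circ$ is open and non-empty, then $K\Cc(O)$ is dense in $\fh$.
\end{proposition}

\begin{proof}
Let $\psi$ be orthogonal to the subspace in question, and let $u=\langle\psi,K\,\cdot\,\rangle$. Near each point, $u$ is the trace of a holomorphic solution $U$ on a box $R\times B$, and $U$ is smooth for $s>0$. On each vertical line, $U$ solves a second order equation in $(s,y)$ with principal matrix
\[
\begin{pmatrix}a&-\ii b\\-\ii b&c\end{pmatrix}.
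\]
Its real part is positive for small $s$. The lower order coefficients are smooth in the interior and $O(1/y_1)$ at the boundary.

\emph{Step 1.} Let $O\subset\p M$, and take a small box centered at a point of $O$. For $y_1=0$, the holomorphic function $U(\cdot,y)$ has polynomial growth and zero boundary value, so it vanishes on $R$. By Lemma \ref{reg}, $U$ vanishes to infinite order on $y_1=0$. We apply Lemma \ref{ucp} on a vertical line, at a boundary point with $s>0$. It shows that for $y$ in a non-empty open set, $U(\cdot,y)$ vanishes on a segment, hence on $R$. So $u$ vanishes on a non-empty open subset of $M^\circ$. If $O\subset M^\circ$, this holds by assumption.

\emph{Step 2.} Let $O'$ be the largest open subset of $M^\circ$ on which $u=0$, and let $p\in M^\circ$ lie in its closure. In a box around $p$, the trace of $U$ vanishes on an open set. Hence $U=0$ on $R\times B'$ for some non-empty open $B'\subset B$. Interior unique continuation on each vertical line gives $U=0$ on $R\times B$, so $p\in O'$. As $M^\circ$ is connected and $u\in L^2_{\mathrm{loc}}(M,\rho)$, we get $u=0$. Since $K$ has dense range, $\psi=0$.
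\end{proof}

By Subsect.~\ref{states}, this proves part (2) of Thm.~\ref{main}.

\begin{corollary}
Let $O\subset\p M$ be open, non-empty and relatively compact, and suppose that $J^+(\overline O)\cup J^-(\overline O)\neq M$. Then $\vac$ is cyclic and separating for the von Neumann algebra generated by the Weyl operators of $\mathcal O$ in $O$.
\end{corollary}

\begin{proof}
The causal relation is closed, so there is a non-empty open $O'\subset M^\circ$ which is causally disjoint from a neighborhood of $\overline O$ in $M$. For real $\varphi$ supported in $O$, the vector $K_\p\varphi$ is a limit of vectors $Kf$ with $f$ real and supported in that neighborhood. By \eqref{ccr}, the algebras of $O$ and $O'$ commute. By Prop.~\ref{RS}, $\vac$ is cyclic for both.
\end{proof}

\subsection{The analytic case}
Suppose now that $g$, $x$, $\rho_0$, $V$ and $T$ are analytic. We use analytic adapted charts. Analytic microlocal ellipticity and Prop.~\ref{vec} give $\WFA(K)\subset\mathcal N^+$ in $M^\circ$. On $\p M$, Prop.~\ref{vec} only gives a half-space. The following result completes the proof of Thm.~\ref{main}.

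\begin{proposition}
If $(p,\xi)\in\WFA(K_\p)$, then $\xi(T')\geq0$ for every future timelike $T'\in T_p\p M$.
\end{proposition}

\begin{proof}
In an adapted chart centered at $p$ we can assume $T'=\p_t+Y\cdot\nabla$, with $Y$ constant and $Y_1=0$. The chart $(t,y-tY)$ is adapted to $T'$, and \eqref{H} holds for $T'$ near $p$. The proof of Prop.~\ref{vec} is local, and both charts have the same coordinate $y_1$. So it suffices to show that $\cF$ is of positive frequency at $p$ with respect to $T'$.

\emph{Step 1.} Choose $\epsilon>0$ such that $\p_t+\lambda Y\cdot\nabla$ is timelike at $p$ for $\lambda\in[-\epsilon,1]$. Let $r$ be small, $\delta\ll r$, and $D=(0,\delta)\times B_r$. Take $\chi\in\Cc(B_r;[0,1])$ with $\chi=1$ on $B_{r/2}$ and $|\nabla\chi|\leq4/r$. Take $k\in C^\infty([0,\delta])$ with $k(s)=s$ near $0$, $k=0$ near $\delta$, and $-\epsilon\leq k'\leq1$.

For small real $\zeta$, the map $\Psi_\zeta(s,y)=(s,y+\zeta k\chi Y)$ is a diffeomorphism of $D$ which preserves $y_1$. Its Jacobian is $\gamma=1+\zeta kY\cdot\nabla\chi$. The pull-back $Q_{t,\zeta}$ of $\QE_t$ is obtained by evaluating the coefficients at $(t+\ii s,y+\zeta k\chi Y)$ and substituting
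\[
\p_s\to\p_s-\zeta\gamma^{-1}k'\chi\,Y\cdot\nabla,\qquad\nabla\to\nabla-\zeta\gamma^{-1}k(\nabla\chi)\,Y\cdot\nabla,\qquad d\mu\to\gamma\,d\mu .
\]
This defines $Q_{t,\zeta}$ holomorphically for $|\zeta|<2$ and $|t|<r$.

Let $\zeta\in\ii[0,1]$, and put $\lambda=-\ii\zeta k'\chi\in[-\epsilon,1]$. Up to $O(r+\delta/r)$, the principal part of $Q_{t,\zeta}$ is that of a Wick rotated form with the real coefficients
\[
a,\qquad b+\lambda aY,\qquad c_\lambda=c-\lambda(b\otimes Y+Y\otimes b)-\lambda^2a\,Y\otimes Y,
\]
where $a,b,c$ are taken at $p$. The form $c_\lambda$ is the restriction of $mg^{-1}$ to the annihilator of $\p_t+\lambda Y\cdot\nabla$, so it is positive. By \eqref{poinc}, $Q_{t,\zeta}$ is uniformly coercive on $H_0^1(D)$ for $|t|<r$ and $\zeta$ in a convex neighborhood of $\ii[0,1]$.

\emph{Step 2.} Let $U$ be the holomorphic solution with trace $u\in\cF$. For almost every $t$, let $U_\zeta(t)\in U(t+\ii\,\cdot)+H_0^1(D)$ solve $Q_{t,\zeta}(U_\zeta(t),\cdot)=0$ on $H^1_0(D)$. Then $U_\zeta\in L^2((-r,r);H^1(D))$ is holomorphic in $\zeta$, is bounded uniformly in $u$, and has trace $u$ at $s=0$.

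For small real $\zeta$, uniqueness gives $U_\zeta=U\circ\Psi_\zeta$. In the region where $k=s$ and $\chi=1$, we thus have
\[
(\p_s-\zeta Y\cdot\nabla-\ii\p_t)U_\zeta=0 .
\]
By analytic continuation this holds at $\zeta=\ii$, where it reads $\p_sU_\ii=\ii T'U_\ii$. Hence $U_\ii$ is holomorphic with respect to $T'$ and uniformly bounded in $H^1$. In the same region, $Q_{t,\ii}$ is the Wick rotated form for $T'$. So $U_\ii$ is a holomorphic solution for $T'$ with trace $u$.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Proof of Lemma \ref{reg}}
We treat a boundary chart and write $x=y_1$. In an interior chart the first step alone suffices. We call $\p_t,\p_{y_2},\dots,\p_{y_d}$ tangential.

For fixed $t$, \eqref{weak} is a strongly elliptic equation for $v(t)$. The terms not involving $c$ are controlled by the $H^1$ norms of $v,v_t,v_{tt}$. Translations in $y_2,\dots,y_d$ preserve $d\mu$, so the method of difference quotients applies. We use it on \eqref{weak} and its $t$-derivatives, by induction on the number of $y$-derivatives and, for a fixed number of these, on the number of $t$-derivatives. It shows that all tangential derivatives of $v$ lie in $H^1_{\mathrm{loc}}(B_r)$.

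Let $\nu=(bv_t+c\nabla v)_1$. Since $c_{11}\neq0$, we can write
\[
\p_xv=\mathcal A(v,\nu),\qquad x^{-\kappa}\p_x(x^\kappa\nu)=\mathcal B(v,\nu)-mf=:F,
\]
where $\mathcal A,\mathcal B$ are tangential differential operators with smooth coefficients. As $\kappa>-1$, the function $x^\kappa F$ is integrable, so $x^\kappa\nu$ has a limit at $x=0$. Test functions in \eqref{weak} need not vanish there, so this limit is zero. Therefore
\begin{equation}\label{nu}
\nu(x)=x\int_0^1\lambda^\kappa F(\lambda x)\,d\lambda .
\end{equation}

By the Sobolev embedding in $y_2,\dots,y_d$ and the Cauchy--Schwarz inequality in $x$, all tangential derivatives of $(v,\nu)$ are $O(x^{-\beta})$ with $\beta=\frac{1+\kappa}2$. If such a bound holds with $0\leq\beta<1+\kappa$, then \eqref{nu} and the equation for $\p_xv$ improve $\beta$ to $\max(\beta-\frac12,0)$. After finitely many steps all tangential derivatives are bounded, and then they are continuous up to $x=0$.

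If they are $C^k$ in $x$, then so are those of $\p_xv$ and of $\p_x\nu=F-\kappa\int_0^1\lambda^\kappa F(\lambda x)d\lambda$. Hence $v$ is smooth, and $\nu=0$ at $x=0$. Each step is a linear estimate at fixed $t$ involving finitely many $t$-derivatives, which gives the stated bound.

Finally let $f=0$ and $v|_{x=0}=0$. The same two relations show that $(v,\nu)=O(x^k)$ implies $(v,\nu)=O(x^{k+1})$. So $v$ vanishes to infinite order. \qed

\subsection{Proof of Lemma \ref{sweep}}
We use the weak invariance theorem \cite[Chap.~4, Thm.~2.10]{CLSW}. Let $\mathcal V$ be a bounded upper semicontinuous multifunction on $\R^n$ with non-empty compact convex values, and let $Z$ be closed. Suppose that for every $X\in Z$ and every proximal normal $\xi$ to $Z$ at $X$, there is $w\in\mathcal V(X)$ with $\xi\cdot w\leq0$. Then through each point of $Z$ there is a forward trajectory of $\dot X\in\mathcal V(X)$ which stays in $Z$.

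Near $p\in Z\setminus S$ we work in an adapted chart, and extend $g$ across $\p M$ if necessary. Let $\mathcal V(X)$ be the set of past causal vectors $w$ with $dt(w)=-1$. If $\xi$ is a proximal normal at $X$, then for small $\epsilon>0$ the function $\tau=|\cdot-X-\epsilon\xi|^2$ has a minimum on $Z$ at $X$, and $d\tau(X)=-2\epsilon\xi$. By hypothesis, $-\xi$ is not positive on all non-zero future causal vectors. This is the required condition.

To localize, we intersect $Z$ with a small closed ball around $p$, and enlarge $\mathcal V$ outside the open ball so that it contains $0$. We obtain a short past directed causal curve in $Z$ starting at $p$. A maximal such curve is either past inextendible or has an endpoint in $Z$. Such an endpoint lies in $S$, since otherwise the curve could be continued. \qed

\subsection{Proof of Prop.~\ref{green}}
We use the splitting $M=\R\times\Sigma$, with $\bt$ as time coordinate, so that $b=0$. Let $Y\subset\Sigma$ be open and relatively compact. By the standard theory of second order evolution equations with a fixed form domain \cite[Chap.~3, Sect.~8]{LM}, equation \eqref{weak} has a solution with values in $H_0^1(Y)$ which vanishes in the far past. Differentiating the Galerkin equations in time shows that $v\in C^\infty(\R;H_0^1(Y))$. We extend $v$ by zero.

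We claim that Lemma \ref{sweep} applies to $Z=\supp v$ and $S=\supp f$. Let $p\notin S$, let $\tau(p)=0$, with $d\tau(p)$ timelike and $T\tau(p)>0$, and suppose that $\tau\geq0$ on $Z$ near $p$. Put
\[
\tau_1=\tau+|X-p|^2,\qquad w=e^{-\lambda\tau_1}(\epsilon-\tau_1)_+ .
\]
For small $\epsilon$, the product $wv$ has compact support close to $p$. We test \eqref{weak} with $w\bar v_t$ and integrate in time. With $E=a|v_t|^2+c\nabla v\cdot\nabla\bar v+|v|^2$, this gives
\[
\iint\big(-w_tE+2\Re(\bar v_t\,c\nabla v)\cdot\nabla w\big)dt\,d\mu\leq C\iint wE\,dt\,d\mu .
\]
Since $d\tau_1$ is timelike near $p$, the left hand side is at least $C^{-1}\lambda\iint wE\,dt\,d\mu$. Taking $\lambda$ large, we get $v=0$ near $p$. This proves the claim.

The function $\bt$ is bounded below on $Z$, so $Z$ contains no past inextendible causal curve. Hence $Z\subset J^+(\supp f)$. The same argument with $f=0$ gives uniqueness.

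On any region $\{\bt\leq\text{const}\}$, the support of $v$ is therefore compact in $\R\times Y$ once $Y$ is large, and $v$ then does not depend on $Y$. This defines a global solution $G_+f$, which lies in $\CN$ by Lemma \ref{reg}. The case of $G_-$ is symmetric. \qed

\end{document}
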